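# A short proof of the QuickXsort transfer theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transfer theorems of Edelkamp, Weiß and Wild express the expected cost of QuickXsort in terms of the cost of X, for growing and for fixed pivot samples. We derive both from one exact identity and a maximum principle. The proof is self-contained and uses no tail bounds, Hölder estimates or master theorem. It also removes an error term from the first theorem, corrects an endpoint case of the second, and shows that samples of order $\sqrt n$ are optimal among all sample sizes.

## 1. The theorem

QuickXsort sorts $n$ distinct keys as follows. It partitions them around the median of a random sample of odd size $k=k(n)=2t+1\le n$. It sorts one segment by a method X, using the other segment as a buffer, and then recurses on the buffer. For a fixed $\alpha\in[0,1]$, X receives the larger segment if that segment has size at most $(n-1)/(1+\alpha)$. Otherwise X receives the smaller one.

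The number $J$ of keys below the pivot has the distribution

$$
\mathbb P(J=j)=\binom jt\binom{n-1-j}t\Big/\binom nk. \tag{1}
$$

Let $S\in\{J,n-1-J\}$ be the size of the segment given to X, and let $R=n-1-S$ be the size of the recursive call. As in [EWW], the object of study is the recurrence for the expected number of comparisons,

$$
c(n)=n-k+s(k)+\mathbb E\,x(S)+\mathbb E\,c(R). \tag{2}
$$

It holds for all $n$ above a constant threshold, with arbitrary initial values. Here $s(k)=O(k)$ is the expected cost of finding the sample median, and

$$
x(n)=an\lg n+bn+r(n),\qquad a\ge1,
$$

is the cost of X. We write $\lg=\log_2$ and $H_m=\sum_{i=1}^m1/i$. The symbols $\Omega$ and $\Theta$ denote eventually positive quantities.

Define

$$
\lambda_k=\frac{H_{k+1}-H_{t+1}}{\ln2},\qquad
A=\Bigl[0,\frac{\alpha}{1+\alpha}\Bigr)\cup\Bigl(\frac12,\frac1{1+\alpha}\Bigr].
$$

For fixed $k$, also define

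$$
p(z)=\frac{2\,k!}{(t!)^2}\,z^t(1-z)^t\,\mathbf 1_A(z),\qquad
h=\int_0^1zp(z)\,dz,\qquad
\mu=\int_0^1p(z)\ln\frac1{1-z}\,dz .
$$

Both $h$ and $\mu$ are positive, since $A$ has length $1/2$. Put $q=(1-a\lambda_k)/h$.

**Theorem.**

**(A)** If $k\to\infty$, $k=o(n)$ and $r=o(n)$, then
$$c(n)=x(n)+2(1-a)n+o(n).$$

**(B)** Let $a=1$, let $k=\Theta(n^\kappa)$ with $0<\kappa<1$, and let $r=O(n^\delta)$ with $0\le\delta<1$. Put $\gamma=\max\{\kappa,1-\kappa\}$. Then $c(n)-x(n)$ is $\Theta(n^\gamma)$ if $\delta<\gamma$, and $O(n^\delta)$ otherwise.

**(C)** If $k$ is fixed and $r=O(n^\delta)$ with $0<\delta<1$, then
$$c(n)=x(n)+qn+O(n^\delta).$$
The same holds with $o(n)$ in place of $O(n^\delta)$ in both hypothesis and conclusion.

**(D)** If $k$ is fixed and $r=O(1)$, then
$$c(n)=x(n)+qn-\frac{a}{2\mu\ln2}\ln^2n+O(\log n).$$

On $A$, the function $zp(z)$ is the $\mathrm{Beta}(t+2,t+1)$ density. Thus $h$ is the constant
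$$H=I_{0,\frac\alpha{1+\alpha}}(t+2,t+1)+I_{\frac12,\frac1{1+\alpha}}(t+2,t+1)$$
of [EWW], and our $q$ is theirs. For example, $k=3$ and $\alpha=\frac12$ give $h=169/432$, so $q\approx0.4050$ when $a=1$.

## 2. Previous results and what is new

Cantone and Cincotti [CC] and Diekert and Weiß [DW] proved upper bounds for X = Heapsort. Edelkamp and Weiß proved upper bounds for general X, with $k=\Theta(\sqrt n)$ in [EW14] and with $k=3$ in [EW18]. Wild [W] found the coefficient $q$ for every fixed $k$.

The strongest results I know are the two transfer theorems of Edelkamp, Weiß and Wild [EWW]. Statements and section numbers refer to the arXiv version.

* **Growing samples (§5.1).** Under the hypotheses of (A), $c\le x+o(n)$, with equality for $a=1$. Under those of (B), $c-x=\Theta(n^\gamma)\pm O(n^{\max\{\delta,1/2+\varepsilon\}})$ for every $\varepsilon>0$.
* **Fixed samples (§6.1).** If $r=O(n^\delta)$ with $0\le\delta<1$, then $c=x+qn\pm O(n^\delta+\log n)$.

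The proofs in [EWW] are the simplest I know for these full statements. Most of their work goes into approximating $\mathbb E[J\lg J]$, separately in the two regimes. For growing samples this takes a tail bound for the pivot, a Chernoff bound, Hölder continuity and a logarithmic beta integral. For fixed samples it takes a local limit law and a Hölder bound for Riemann sums, after which Roura's continuous master theorem solves the recurrence.

**The new proof.** We avoid this approximation by replacing $n\ln n$ with $(n+1)H_{n+1}$. The corresponding expectation has an exact value for all $n$ and $k$, so both regimes follow from a single identity, (5) below. Section 3 proves (A)–(C). Section 4 proves (D).

The ingredients are classical and are all proved here. Identity (3) expresses the known fact that $(n+1)H_{n+1}/(H_{k+1}-H_{t+1})$ solves the median-of-$k$ Quicksort recurrence with toll $n+1$ (see [S, H]). Treating gaps between keys as a Pólya urn is standard [M]. Lemma 2 is a standard comparison argument for decreasing Markov chains (compare [AM]). The idea of subtracting a function from $c$ before solving the recurrence comes from [EWW], who subtract $x$.

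**The new statements.**

* Part (A) gives the linear term also for $a>1$.
* Part (B) removes the error $O(n^{1/2+\varepsilon})$. The same argument answers an open question of [EWW] on optimal sample sizes (Section 5).
* Part (C) is the fixed-sample theorem for $\delta>0$. At $\delta=0$, part (D) confirms the upper bound stated in [W, EWW], but shows that their two-sided estimate is false: a negative $\log^2n$ term is missing. An error of order $\log^2n$ already appears in the median-of-three bounds of [EW18].

## 3. Proof of (A)–(C)

**Lemma 1.** Put $N=n+1$. For every odd $k\le n$,

$$
\mathbb E\bigl[(S+1)H_{S+1}+(R+1)H_{R+1}\bigr]=N\,(H_N-H_{k+1}+H_{t+1}), \tag{3}
$$

$$
\Bigl|\mathbb E(n-R)-\frac N2\Bigr|\le\frac{N}{2\sqrt{k+2}}. \tag{4}
$$

*Proof.* Reveal the keys in random order, the first $k$ forming the sample. The revealed keys determine $m$ gaps, $u$ below the pivot and $v=m-u$ above it. We start with $u=v=t+1$ and finish with $\{u,v\}=\{S+1,R+1\}$ and $m=N$.

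Each new key falls into a uniformly random gap. So $u$ increases by one with probability $u/m$, and otherwise $v$ does.

Let $F=uH_u+vH_v$. Since $(u+1)H_{u+1}-uH_u=H_u+1$, the expected next value of $F$ is

$$
F+\frac um(H_u+1)+\frac vm(H_v+1)=\frac{m+1}m\,F+1 .
$$

Hence $F/m-H_m$ has constant expectation. Its initial value is $H_{t+1}-H_{k+1}$, which proves (3).

Likewise, the expected next value of $uv$ is $uv(m+2)/m$. Hence $4uv/(m(m+1))$ has constant expectation, equal to its initial value $(k+1)/(k+2)$. At the end of the process,

$$
\mathbb E(S-R)^2=N^2-4\,\mathbb E[uv]=N^2-N(N+1)\frac{k+1}{k+2}\le\frac{N^2}{k+2}.
$$

Since $n-R-N/2=(S-R)/2$, Cauchy–Schwarz gives (4). ∎

For a sequence $f$, put

$$
Df(n)=f(n)-\mathbb Ef(R).
$$

This operator is linear. We write $Dn^\gamma$ for its value on the sequence $n\mapsto n^\gamma$. By (4), for every choice of sample sizes,

$$
Dn\ge\tfrac12\bigl(1-3^{-1/2}\bigr)N\ge n/5 .
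$$

**Lemma 2.**

1. If $Df\le Dg$ for all large $n$, then $f-g$ is bounded above.
2. Let $0<\gamma\le1$. If $Df$ is $O(n^\gamma)$, $o(n^\gamma)$ or $\Omega(n^\gamma)$, then so is $f$.

*Proof.* Put $e=f-g$. For large $n$ we have $e(n)\le\mathbb E\,e(R)\le\max_{j<n}e(j)$. The running maximum of $e$ is therefore eventually constant, which proves part 1.

Concavity gives $n^\gamma-R^\gamma\ge\gamma n^{\gamma-1}(n-R)$, so $\gamma n^\gamma/5\le Dn^\gamma\le n^\gamma$. Let $C>0$. By part 1, if $|Df|\le Cn^\gamma$ eventually, then $|f|\le(5C/\gamma)n^\gamma+O(1)$. If $Df\ge Cn^\gamma$ eventually, then $f\ge Cn^\gamma-O(1)$. ∎

**The identity.** With $\gamma_0$ denoting Euler's constant, set

$$
y(n)=(n+1)\Bigl(\frac a{\ln2}\,(H_{n+1}-\gamma_0)+b\Bigr),\qquad d=c-y,\qquad \xi=x-y .
$$

Since $(S+1)+(R+1)=n+1$, equation (3) says that

$$
\mathbb E[y(S)+y(R)]=y(n)-a\lambda_k(n+1).
$$

Substituting $c=y+d$ and $x=y+\xi$ into (2) now gives

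$$
\boxed{\,Dd(n)=(1-a\lambda_k)(n+1)+s(k)-k-1+\mathbb E\,\xi(S).\,} \tag{5}
$$

We record the sizes of its terms. First, $H_{n+1}-\gamma_0=\ln n+O(1/n)$, so

$$
\xi(n)=r(n)-a\lg n+O(1). \tag{6}
$$

Thus a bound $O(n^\delta)$ or $o(n^\delta)$ on $r$, with $\delta>0$, also holds for $\xi$. It holds for $\mathbb E\,\xi(S)$ too, because $S<n$. As $c-x=d-\xi$, it suffices in each case to estimate $d$.

Second, $H_{k+1}-H_{t+1}=1-\frac12+\frac13-\dots-\frac1{k+1}$ is a partial sum of the series for $\ln2$. Therefore

$$
1-\lambda_k=\frac1{\ln2}\int_0^1\frac{z^{k+1}}{1+z}\,dz=\Theta(1/k). \tag{7}
$$

**Proof of (A).** By (5) and (7), $Dd=(1-a)n+o(n)$. By (4), $Dn=n/2+o(n)$. Hence $D\bigl(d-2(1-a)n\bigr)=o(n)$, and Lemma 2 applies. ∎

**Proof of (B).** We may assume $\delta>0$, replacing $\delta=0$ by $1/4$. Every median algorithm has $s(k)-k=\Omega(k)$ as $k\to\infty$. This standard fact is used tacitly in [EWW], and the appendix includes a proof. So (5) and (7) give

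$$
Dd=\Theta(n/k+k)+O(n^\delta)=\Theta(n^\gamma)+O(n^\delta),
$$

and Lemma 2 applies. ∎

**Proof of (C).** We only need the mean of $S$. Put $\nu=n-1$ and $z=j/\nu$. For fixed $t$ we have $\binom jt=j^t/t!+O(n^{t-1})$, so (1) gives

$$
\mathbb P(J=j)=\frac1\nu\,\frac{k!}{(t!)^2}\,z^t(1-z)^t+O(n^{-2})
$$

uniformly for $0\le j\le\nu$.

For $j\ne\nu/2$, the event $S=j$ occurs exactly when $z\in A$ and $J\in\{j,\nu-j\}$. Its probability is therefore $p(z)/\nu+O(n^{-2})$. The event $S=\nu/2$ has probability $O(1/n)$. Thus, for any monotone $g:[0,1]\to[0,M]$,

$$
\mathbb E\,g(S/\nu)=\frac1\nu\sum_{j=0}^{\nu}g(j/\nu)\,p(j/\nu)+O(M/n)=\int_0^1gp+O(M/n). \tag{8}
$$

The second step is the usual Riemann-sum estimate, since $gp$ has supremum and total variation $O(M)$.

Taking $g(z)=z$ gives $Dn=1+\mathbb ES=hn+O(1)$. Since $qh=1-a\lambda_k$, identity (5) becomes

$$
D(d-qn)=\mathbb E\,\xi(S)+O(1). \tag{9}
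$$

The right side is $O(n^\delta)$, respectively $o(n)$, and Lemma 2 applies. ∎

## 4. The endpoint: proof of (D)

When $r=O(1)$, the logarithm in (6) is no longer negligible. Write $\ell(j)=\ln\max\{j,1\}$ and $L=\ln n-\ell(R)$. We claim that

$$
\mathbb E\,\ell(S)=\ln n+O(1),\qquad \mathbb EL=\mu+O\Bigl(\frac{\log n}n\Bigr),\qquad \mathbb EL^2=O(1). \tag{10}
$$

To see this, let $g(z)=\min\{\ln(1/z),\ln\nu\}$. Then

$$
\ell(S)=\ln\nu-g(S/\nu),\qquad L=g(1-S/\nu)+\ln(n/\nu).
$$

Apply (8) to $g(z)$, $g(1-z)$ and $g(1-z)^2$. This gives (10), because $p$ is bounded, $\ln^2z$ is integrable on $(0,1)$, and $\int_0^1(\ln(1/z)-g(z))\,dz=1/\nu$.

By (6), (9) and (10),

$$
D(d-qn)=-\frac a{\ln2}\ln n+O(1),\qquad
D(\ell^2)=2\ln n\;\mathbb EL-\mathbb EL^2=2\mu\ln n+O(1).
$$

So $e=d-qn+\frac a{2\mu\ln2}\ell^2$ satisfies $De=O(1)$. Since $D\ell=\mathbb EL\to\mu>0$, there is a constant $C$ with $\pm De\le C\,D\ell$ for all large $n$. Part 1 of Lemma 2 gives $e=O(\log n)$. Finally, $c-x=d+O(\log n)$ by (6). ∎

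**Remark.** The source of the extra term can be checked directly for $k=1$:

$$
\frac2n\sum_{j=1}^{n-1}j\ln j-n\ln n=-\frac n2-\ln n+O(1).
$$

The term $-\ln n$ accumulates over $\Theta(\log n)$ rounds. In [EWW, §5.1] it is absorbed into other error terms, and the resulting formula is then reused for fixed $k$. Their upper bounds, including the one for median-of-three QuickMergesort, are unaffected.

## 5. Optimal sample sizes

Martínez and Roura [MR] showed that samples of order $\sqrt n$ are optimal for Quicksort and Quickselect. The first open question of [EWW] asks whether this holds for QuickXsort among all sample sizes, including non-polynomial ones. Identity (5) answers it when $r=o(\sqrt n)$.

**Corollary.** Let $a=1$ and $r=o(\sqrt n)$. For every choice of odd sample sizes $k(n)\le n$, we have $c-x=\Omega(\sqrt n)$. Moreover, $c-x=O(\sqrt n)$ if and only if $k=\Theta(\sqrt n)$.

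*Proof.* We have $c-x=d+o(\sqrt n)$ and $n/k+k\ge2\sqrt n$. Hence (5), (7) and the appendix give $Dd=\Theta(n/k+k)$. Lemma 2 yields $d=\Omega(\sqrt n)$, and also $d=O(\sqrt n)$ if $k=\Theta(\sqrt n)$.

In particular $d$ is bounded below, so $d(n)\ge Dd(n)-O(1)$. Thus $d=O(\sqrt n)$ forces $n/k+k=O(\sqrt n)$, that is, $k=\Theta(\sqrt n)$. ∎

## Appendix: finding a median costs at least $\frac54(k-1)$

This fact is needed only for the lower bound in (B) and for the corollary. Stronger bounds are classical [FR, CM]. The following short version of the usual counting argument keeps the paper self-contained.

Let $k=2t+1\ge3$ keys be in uniformly random order, and fix any random bits of the algorithm. Call a comparison *straddling* if its two keys lie strictly on opposite sides of the median.

Each non-median key must be compared with the median or with a key between itself and the median. Otherwise it could be moved just past the median, changing the correct answer but no comparison outcome. This accounts for $k-1$ distinct non-straddling comparisons.

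It also shows that every key is compared. So at least $k/2$ comparisons involve a key not compared before. Consider such a comparison, and condition on the history and on the relative order of the other $2t$ keys. The new key is uniform over their $k$ gaps. The $t$ outermost gaps on the side opposite its partner make the comparison straddling.

The expected number of straddling comparisons is therefore at least $(k/2)(t/k)=(k-1)/4$. Hence $s(k)\ge\frac54(k-1)$. ∎
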